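# Big polynomial rings and Stillman's conjecture by translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erman, Sam and Snowden proved that graded inverse limits and ultraproducts of polynomial rings are polynomial rings, using a criterion involving derivations. We prove these theorems, including the criterion, with one first-order Taylor expansion. The proof works over every field. The same idea gives a short, effective proof of Stillman's conjecture that uses no limit rings.

## 1. Results and previous work

Rings are commutative. A graded ring is $R=\bigoplus_{d\ge0}R_d$, and $R_+=\bigoplus_{d>0}R_d$. For a ring $A$, let $A\langle\!\langle x\rangle\!\rangle$ be the graded inverse limit of the rings $A[x_1,\dots,x_n]$. Its elements of degree $d$ are the possibly infinite $A$-linear combinations of monomials of degree $d$ in $x_1,x_2,\dots$. The *graded ultraproduct* of a family of graded rings is formed by taking the ultraproduct in each degree. "Almost all" refers to the chosen nonprincipal ultrafilter.

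Suppose $R_0=k$ is a field. A *Hasse derivation of negative degree* is a sequence of $k$-linear maps $\partial_m\colon R\to R$ such that $\partial_0=\mathrm{id}$,
$$\partial_m(fg)=\sum_{i+j=m}\partial_i(f)\,\partial_j(g),$$
and $\partial_m$ lowers degrees by $m\delta$ for a fixed $\delta>0$. We use the terminology of [ESS1].

- In characteristic $0$, $R$ has *enough derivations* if every nonzero homogeneous $g\in R_+$ has $\partial g\ne0$ for some homogeneous derivation $\partial$ of negative degree.
- In characteristic $p$, $R$ has *enough Hasse derivations* if every homogeneous $g\in R_+$ outside the $k$-span of the $p$th powers has $\partial_1g\ne0$ for some Hasse derivation of negative degree.

The following statement contains the main theorems of [ESS1], namely Theorems 1.1, 1.2 and 1.3 there.

**Theorem 1.** *Let $R$ be one of the following graded rings.*

*(a) $k\langle\!\langle x\rangle\!\rangle$ for any field $k$, or more generally $k\otimes_AA\langle\!\langle x\rangle\!\rangle$ for any domain $A$ with fraction field $k$.*

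*(b) The graded ultraproduct of rings $k_\nu[x_1,x_2,\dots]$, for any fields $k_\nu$.*

*(c) A graded ring with $R_0$ a field that has enough derivations (characteristic $0$) or enough Hasse derivations (characteristic $p$).*

*Then $R$ is a polynomial ring over $R_0$. Any homogeneous elements whose images form a basis of $R_+/R_+^2$ can be taken as the variables.*

We also reprove the principal application. Call a form of degree $e$ a *sum of $m$ products* if it equals $\sum_{j=1}^m g_jh_j$, where $g_j,h_j$ are forms of positive degrees adding up to $e$. The *strength* of the form is the least such $m$, minus one.

**Theorem 2.** *Let $f_1,\dots,f_r\in k[x_1,\dots,x_n]$ be forms of positive degrees at most $d$ that are not a regular sequence. Then some nontrivial linear combination of $f_i$'s of equal degree is a sum of at most $N$ products, where*

*(a) $N=(r-1)(d-1)$ if $k$ is algebraically closed;*

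*(b) $N$ depends only on $r$ and $d$ if $k$ is an arbitrary field.*

**Corollary 3** (small subalgebras and Stillman's conjecture). *There is $s=s(r,d)$ with the following property. For any field $k$, any $r$ forms of positive degrees at most $d$ in $S=k[x_1,\dots,x_n]$ lie in a subalgebra generated by a regular sequence of at most $s$ forms of degree at most $d$. The ideal $I$ generated by the $r$ forms satisfies $\operatorname{pd}_S(S/I)\le s$.*

### Previous proofs

Erman, Sam and Snowden [ESS1] prove the criterion (c) by separate arguments in characteristics $0$ and $p$, and deduce (a) and (b) for perfect fields. They remark that $[k:k^p]<\infty$ suffices. Both arguments adjoin generators one at a time. In characteristic $p$, each step needs a further double induction on a stronger statement about $p$th powers.

The sequel [ESS2] treats arbitrary fields by a longer induction, using factorizations of Frobenius and a level filtration. In positive characteristic it covers $k\otimes_AA\langle\!\langle x\rangle\!\rangle$ only under extra hypotheses. Another proof for the inverse limit, in characteristic $0$, uses the theory of $\mathbf{GL}$-varieties [BDES].

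Stillman's conjecture, and Theorem 2(a) with an unspecified $N$, are due to Ananyan and Hochster [AH]. Further proofs of the conjecture appear in [ESS1] and [DLL], and explicit bounds in [CLM]. Small subalgebras over perfect and arbitrary fields are due to [ESS1] and [ESS2]. When the characteristic does not divide $d!$, Kazhdan, Lampert and Polishchuk [KLP, Corollary 1.5] obtain a linear strength threshold for regular sequences, using a theorem of [AH].

### What is new

The main contribution is the proof of Theorem 1 in §§2–3. It has no induction on generators and quotes no theorem. We translate a relation to a point where its gradient is nonzero, and read off the top-degree part of its linear term. To my knowledge, the criterion of §2 and the case of an arbitrary domain $A$ are also new.

Section 4 proves Theorem 2(a) directly, in every characteristic, from textbook commutative algebra. This already gives Stillman's conjecture. Section 5 proves Theorem 2(b), which contains [ESS1, Theorem 1.6]. There one application of Cayley–Hamilton replaces the dimension theory of [ESS1, §§3–4]. We do not reprove the results on Betti tables in [ESS1, §5].

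The method has precedents. Shifting an algebraic relation and expanding it is used in arithmetic circuit complexity by Kumar and Saraf [KS], and in positive characteristic by Pandey, Saxena and Sinhababu [PSS]. Expansion at a smooth point is used to bound strength in [KLP, Lemma 2.4 and Theorem 1.4], following Schmidt. The argument also resembles the classical proof that a reduced algebraic group over a perfect field is smooth.

## 2. The translation criterion

Let $R$ be a graded ring with $R_0=k$ a field. Let $t$ be a finite list of indeterminates, and grade $R[t]$ by giving them degree $0$.

A **translation** is a $k$-algebra homomorphism $\tau\colon R\to R[t]$ such that, for every homogeneous $f$,
$$\tau(f)=f+(\text{terms of lower degree}).$$
The list $t$ may depend on $\tau$. The degree-zero part of $\tau$ is a $k$-algebra homomorphism $\tau_0\colon R\to k[t]$. We say that $\tau$ **detects** $g$ if $\tau_0(g)\neq0$. The model is $\tau(f)=f(x+t)$, for which $\tau_0(f)=f(t)$.

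We need one observation in characteristic $p$. In a graded $k$-algebra, a nonzero homogeneous element $g$ of the $k$-span of the $p$th powers can be written as
$$g=\sum_\alpha e_\alpha h_\alpha^p,\tag{1}$$
where the $e_\alpha\in k$ are linearly independent over $k^p$, and the $h_\alpha$ are nonzero and homogeneous of degree $(\deg g)/p$. To see this, expand the scalars in a basis of $k$ over $k^p$. For such $e_\alpha$ and any $q_\alpha\in k[t]$, comparing coefficients shows that
$$\sum_\alpha e_\alpha q_\alpha^p=0\quad\Longrightarrow\quad\text{all }q_\alpha=0.\tag{2}$$
For perfect $k$, (1) is just $g=h^p$, and (2) says that $k[t]$ is reduced.

**Proposition 4.** *Suppose every nonzero homogeneous element of $R$ is detected by some translation. Then any homogeneous elements whose images form a basis of $R_+/R_+^2$ are algebraically independent and generate $R$.*

*Proof.* They generate $R$ by induction on degree. Suppose that finitely many of them, $f=(f_1,\dots,f_r)$, are algebraically dependent. Put $\deg X_i=\deg f_i$, and choose a nonzero homogeneous $P\in k[X_1,\dots,X_r]$ of least degree with $P(f)=0$. Then $P$ is not constant. Write $P_i=\partial P/\partial X_i$.

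*Some $P_i$ is nonzero.* Otherwise the characteristic is $p>0$ and $P=\sum e_\alpha Q_\alpha^p$ as in (1). For any translation $\tau$, applying $\tau_0$ to $P(f)=0$ and using (2) gives $\tau_0(Q_\alpha(f))=0$. Hence $Q_\alpha(f)=0$, contrary to minimality.

*Translate and linearize.* By minimality, some $P_i(f)$ is nonzero. Choose a translation $\tau$ that detects it, and write
$$\tau(f_j)=a_j+u_j,\qquad a_j\in k[t],\quad u_j\in R_+[t].$$
The polynomials $c_j=P_j(a)=\tau_0(P_j(f))\in k[t]$ are not all zero. Taylor's formula gives
$$0=\tau(P(f))=P(a+u)\equiv P(a)+\sum_jc_ju_j\pmod{R_+^2[t]}.$$
Let $e=\max\{\deg f_j: c_j\ne0\}$. The term $P(a)$ has degree $0$, and $u_j$ is $f_j$ plus terms of lower degree. So the degree-$e$ part of this congruence is
$$\sum_{\deg f_j=e}c_jf_j\in R_+^2[t].$$
Take the coefficient of a monomial in $t$ that occurs in one of these $c_j$. It is a nontrivial $k$-linear combination of the $f_j$ lying in $R_+^2$, a contradiction. ∎

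## 3. Proof of Theorem 1

By Proposition 4, it suffices to detect a given nonzero homogeneous $g\in R$.

**(a)** The ring $k\otimes_AA\langle\!\langle x\rangle\!\rangle$ consists of the elements of $k\langle\!\langle x\rangle\!\rangle$ whose coefficients have a common denominator in $A$. Substituting $x_i+t_i$ for $x_i$, for $i\le n$, defines a translation of it. We have $\tau_0(g)=g(t_1,\dots,t_n,0,0,\dots)$, which is nonzero for large $n$.

**(b)** Let $g=(g_\nu)$ have degree $d$. A monomial of degree $d$ involves at most $d$ variables. After renumbering the variables separately in each factor, we may therefore assume that $g_\nu(t_1,\dots,t_d,0,\dots)\neq0$ for almost all $\nu$.

Substitute $x_i+t_i$ for $x_i$, for $i\le d$, in every factor. Forms of a given degree produce only finitely many monomials in $t$, so this defines a translation $\tau\colon R\to R[t_1,\dots,t_d]$. One of the finitely many monomials of degree $d$ in $t$ occurs in $g_\nu(t_1,\dots,t_d,0,\dots)$ for almost all $\nu$. Thus $\tau_0(g)\ne0$.

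**(c)** We use induction on $\deg g$. The identity detects nonzero constants, so let $\deg g>0$. If the characteristic is $p$ and $g$ has the form (1), then by (2) a translation detecting one of the $h_\alpha$ also detects $g$.

Otherwise there is a Hasse derivation of negative degree with $\partial_1g\ne0$. In characteristic $0$, take $\partial_m=\partial^m/m!$, where $\partial g\neq0$. By induction, some translation $\tau\colon R\to R[t]$ detects $\partial_1g$. With one more indeterminate $z$, put
$$\sigma(f)=\sum_{m\ge0}\tau(\partial_mf)\,z^m .$$
The Leibniz rule makes $\sigma$ a $k$-algebra homomorphism. Since $\partial_m$ lowers degrees by $m\delta$, the sum is finite and $\sigma\colon R\to R[t,z]$ is a translation. The coefficient of $z$ in $\sigma_0(g)$ is $\tau_0(\partial_1g)\ne0$, so $\sigma$ detects $g$. ∎

This completes the proof of the main theorem.

## 4. A direct proof of Stillman's conjecture

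We use the Nullstellensatz, Hilbert's syzygy theorem, and the following standard facts about $S=k[x_1,\dots,x_n]$ (see [BH]).

- **(F1)** Any $r$ forms of positive degree generate an ideal of height at most $r$, with equality exactly when they are a regular sequence.
- **(F2)** If $\mathfrak p\subset S$ is a prime of height $c$, then $\mathfrak pS_{\mathfrak p}$ is generated by $c$ elements.
- **(F3)** A regular sequence $g_1,\dots,g_s$ of forms of positive degree is algebraically independent, and $S$ is free over $k[g_1,\dots,g_s]$.
- **(F4)** If moreover $k$ is infinite, then $S/(g_1,\dots,g_s)$ is free of rank $\prod_i\deg g_i$ over a polynomial subring generated by linear forms.

*Proof of Theorem 2(a).* By (F1), the $f_i$ lie in a prime $\mathfrak p$ of height $c<r$. By (F2), after clearing denominators,
$$gf_i=\sum_{j=1}^ch_{ij}u_j\qquad(1\le i\le r)$$
for some $u_j\in\mathfrak p$, $h_{ij}\in S$ and $g\in S\setminus\mathfrak p$. By the Nullstellensatz, $\mathfrak p$ has a zero $a\in k^n$ with $g(a)\ne0$.

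Since $c<r$, there is a nonzero $\lambda\in k^r$ with $\sum_i\lambda_ih_{ij}(a)=0$ for all $j$. Put $v_j=g^{-1}\sum_i\lambda_ih_{ij}$. Both $u_j$ and $v_j$ are regular at $a$ and vanish there. Hence
$$\sum_i\lambda_if_i(a+x)=\sum_{j=1}^cu_j(a+x)\,v_j(a+x)\qquad\text{in }k[[x_1,\dots,x_n]],$$
and each factor on the right has zero constant term.

Let $e=\max\{\deg f_i:\lambda_i\neq0\}$. Write $u_{j,m}$ and $v_{j,m}$ for the degree-$m$ parts of these factors. Taking the degree-$e$ part of the identity gives
$$\sum_{\deg f_i=e}\lambda_if_i=\sum_{j=1}^c\sum_{m=1}^{e-1}u_{j,m}\,v_{j,e-m}.$$
This is a sum of $c(e-1)\le(r-1)(d-1)$ products. ∎

*Proof of Corollary 3 from Theorem 2.* This is the standard regularization argument, as in [AH]. Fix $d$, and write $N(r)$ for the bound in Theorem 2, with $N(0)=0$. The *type* of a list of forms is $b=(b_d,\dots,b_1)$, where $b_e$ counts the forms of degree $e$. Put $|b|=\sum b_e$.

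Types are well ordered lexicographically. Define $s(b)$ recursively as the maximum of $|b|$ and the finitely many numbers $s(b')$ with
$$b'<b,\qquad |b'|\le|b|+2N(|b|).\tag{3}$$

We show by induction that a list of type $b$ lies in a subalgebra generated by a regular sequence of at most $s(b)$ forms of degree at most $d$. If the list is a regular sequence, there is nothing to prove. Otherwise, Theorem 2 writes a nontrivial combination of its members as a sum of at most $N(|b|)$ products. Remove one member occurring in this combination, and add the factors of the products, which have smaller degree. The new list generates an algebra containing the old list, and its type $b'$ satisfies (3). This completes the induction. Take $s(r,d)=\max_{|b|=r}s(b)$.

Let $B$ be the resulting subalgebra. By (F3) and the syzygy theorem, $B/(f_1,\dots,f_r)B$ has a free resolution over $B$ of length at most $s$. Since $S$ is free over $B$, tensoring with $S$ gives a free resolution of $S/I$. ∎

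Projective dimension is unchanged by extending $k$. So Stillman's conjecture over every field needs only Theorem 2(a), and (3) computes a bound. Theorem 2(b) is needed only to obtain the small subalgebra over $k$ itself.

## 5. Regular sequences over arbitrary fields

**Lemma 5.** *Let $f_1,\dots,f_j\in S$ be forms of positive degrees at most $d$. Suppose that $f_1,\dots,f_{j-1}$ is a regular sequence and that $f=f_j$ is a zerodivisor on $C=S/(f_1,\dots,f_{j-1})$. Then $f$ kills a nonzero homogeneous element of $C$ of degree less than $d^j$.*

*Proof.* In each degree, the kernel of multiplication by $f$ commutes with field extension. So we may assume $k$ is infinite. By (F4), $C$ is free of rank at most $d^{j-1}$ over a graded polynomial subring $B$. By Cayley–Hamilton, $f$ satisfies an equation
$$f^m+b_1f^{m-1}+\dots+b_m=0\quad\text{in }C,\qquad b_i\in B,\quad 1\le m\le d^{j-1}.$$
Choose $m$ minimal. Taking homogeneous parts, we may assume $b_i$ is homogeneous of degree $i\deg f$.

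Any element killed by $f$ is killed by $b_m$. Since $C$ is torsion-free over $B$, it follows that $b_m=0$. Thus $f$ kills $f^{m-1}+b_1f^{m-2}+\dots+b_{m-1}$. This element is nonzero by minimality (it is $1$ if $m=1$), and its degree is $(m-1)\deg f<d^j$. ∎

*Proof of Theorem 2(b).* We use the compactness argument of [ESS1]. Suppose no $N$ works for $r$ and $d$. For each $\nu\in\mathbb N$, choose a counterexample $f_{\nu,1},\dots,f_{\nu,r}$ to the bound $N=\nu$, over a field $k_\nu$. Apply Lemma 5 at the first index $j$ where regularity fails. It gives a form $g_\nu$ of degree less than $d^r$ with
$$g_\nu f_{\nu,j}\in(f_{\nu,1},\dots,f_{\nu,j-1}),\qquad g_\nu\notin(f_{\nu,1},\dots,f_{\nu,j-1}).\tag{4}$$

The index $j$ and all the degrees take finitely many values, so they are constant for almost all $\nu$. These forms therefore define homogeneous elements $f_1,\dots,f_r,g$ of the graded ultraproduct $R$ of the rings $k_\nu[x_1,x_2,\dots]$. The extra variables affect neither strength nor ideal membership, since they can be set to zero.

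The $f_i$ are linearly independent modulo $R_+^2$. Otherwise, for almost all $\nu$, a nontrivial homogeneous combination of the $f_{\nu,i}$ would be a sum of a fixed number of products. By Theorem 1(b), the $f_i$ are therefore part of a set of polynomial variables for $R$.

The coefficients in the first relation of (4) can be chosen homogeneous of fixed degrees, so $gf_j\in(f_1,\dots,f_{j-1})R$. Since the $f_i$ are variables, $g\in(f_1,\dots,f_{j-1})R$. This contradicts the second relation of (4) for almost all $\nu$. ∎
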